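\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Qb{{\overline{\mathbb Q}}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Holonomy and special values of ${}_3F_2$]
{Holonomy of line bundles and special values of hypergeometric functions ${}_3F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asakura, Otsubo and Terasoma found a condition under which certain values
${}_3F_2(1)$ are linear combinations of $1$ and logarithms of algebraic numbers.
We give a short proof of their theorem which uses neither regulators nor mixed
Hodge structures. The algebraic numbers come from the holonomy of line bundles
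around a quadrilateral of lines on a Fermat surface.
\end{abstract}

\maketitle

\section{Introduction}

Gauss evaluated ${}_2F_1$ at $1$ as a quotient of gamma values. For ${}_3F_2$,
closed forms are known only for special parameters. This note is concerned with
the numbers
\begin{equation}\label{value}
B(a,b)\cdot{}_3F_2\left({a,b,q\atop a+b,q+1};1\right),\qquad a,b,q\in\Q\setminus\Z .
\end{equation}
If $2q=a+b-1$, a formula of Watson \cite[p.~98, Example 9]{Bailey} reduces
\eqref{value} to four digamma values, and thus to logarithms of cyclotomic
numbers. Logarithms occur for other parameters too; an instance from \cite{AY} is
\[
2\pi\cdot{}_3F_2\left({\frac16,\frac56,\frac12\atop 1,\frac32};1\right)
=3\sqrt3\,\log(2+\sqrt3).
\]
Asakura, Otsubo and Terasoma \cite{AOT} explained such identities by a general
criterion, recalled as Theorem \ref{main} below.

Their paper contains two proofs. One rests on the regulator formula \cite{AO}
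for hypergeometric fibrations. The other identifies \eqref{value} with an
extension class of mixed Hodge--de Rham structures on a Fermat surface. Both
obtain the logarithms from Beilinson's regulator on motivic cohomology, after
restriction to an auxiliary curve. Later, Asakura and Yabu \cite{AY} refined the
first method into a way of computing explicit formulas. Terasoma \cite{T}
restated the second in terms of mixed motives. He also obtained explicit formulas
outside the exceptional cases of the Aoki--Shioda classification, by applying
Stokes' theorem on blow-ups to $1$-forms with poles along known curves, one family
at a time.

The proof given here treats all cases at once, and runs as follows. Up to an
algebraic factor, \eqref{value} is the integral of a regular $2$-form over a disc
in an affine Fermat surface, and the disc is bounded by four straight segments.
The criterion implies that, modulo an exact form, the $2$-form is a linear
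combination of curvatures of algebraic line bundles. The integral of a curvature
over the disc is a logarithm of the holonomy around the boundary. Since line
bundles on an affine line are trivial, this holonomy has the form
$\alpha e^\beta$ with $\alpha,\beta$ algebraic, and the theorem follows.

Motivic cohomology, regulators, extension groups and relative de Rham cohomology
are not needed. No form in the argument has a pole on the affine surface, so
there is no curve to move and no point to blow up. We use no result of
\cite{AO,AOT,AY,T}; the geometric input consists of the textbook theorems listed
in Section \ref{curv-sect}.

Several ingredients are nevertheless borrowed. The Fermat surface, the change of
variables in Lemma \ref{integral} and the appeal to Lefschetz's theorem are those
of \cite[Section 4]{AOT}. The reduction by contiguity is also noted there, in
Section 2. The lines which bound our disc appear in \cite{AOT,T}, and the Hodge
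types on a Fermat surface are classical (see \cite{Shioda}). That periods can be
read off from line bundles restricted to a cycle of rational curves is an idea
found in Looijenga \cite{L} and Carlson \cite{C}; see also
\cite[Section 5]{Sil}. Our contribution is to replace the regulator arguments by
the direct holonomy computation of Proposition \ref{holonomy}.

We state the theorem in Section \ref{main-sect} and prove it in
Section \ref{proof-sect}. Section \ref{problem-sect} contains an example and
describes what is left open.

\subsection*{Notations}
We write $B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$, $(a)_n=a(a+1)\cdots(a+n-1)$ and
\[
{}_3F_2\left({a,b,c\atop d,e};1\right)
=\sum_{n\ge0}\frac{(a)_n(b)_n(c)_n}{(d)_n(e)_n\,n!}.
\]
The fractional part of $x$ is $\{x\}$, and $\Qb$ is the algebraic closure of $\Q$
in $\C$. Cohomology is singular cohomology of complex points, with coefficients
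in $\C$ unless others are shown. If a finite abelian group acts on $V$, then
$V^\chi$ is the eigenspace for a character $\chi$.

\section{Main Theorem}\label{main-sect}

Let $\Lambda=\Qb+\Qb\log\Qb^\times$ be the $\Qb$-span in $\C$ of $1$ and all the
numbers $z$ with $e^z\in\Qb$ (among them $2\pi i$).

\begin{thm}[{\cite[Theorem 2.1]{AOT}}]\label{main}
Let $a,b,q$ be rational numbers with a common denominator $N$, such that none of
$a,b,q,q-a,q-b,q-a-b$ is an integer. Suppose that
\begin{equation}\label{cond}
\{sq\}+\{s(q-a-b)\}=\{s(q-a)\}+\{s(q-b)\}
\end{equation}
for every integer $s$ prime to $N$. Then the number \eqref{value} belongs to
$\Lambda$.
\end{thm}

In \cite{AOT}, $s$ runs over $\hat\Z^\times$. This is the same condition, because
$\hat\Z^\times$ acts on $\frac1N\Z/\Z$ through its quotient $(\Z/N\Z)^\times$. As
$\{-x\}=1-\{x\}$ for $x\notin\Z$, we may rewrite \eqref{cond} as
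\begin{equation}\label{cond2}
\{s(a-q)\}+\{s(b-q)\}+\{sq\}=2-\{s(q-a-b)\}.
\end{equation}
Since $(q)_n/(q+1)_n=q/(n+q)$, the number \eqref{value} equals $q\,S(a,b,q)$, where
\[
S(a,b,q):=\sum_{n\ge0}\frac{t_n}{n+q},\qquad
t_n=t_n(a,b):=\frac{\Gamma(a+n)\Gamma(b+n)}{\Gamma(a+b+n)\,n!}.
\]
Stirling's formula gives $nt_n\to1$, so the series converges. It also gives a
meaning to \eqref{value} when $a+b$ is an integer $\le0$, and this case is
included below. We have to show that $S(a,b,q)\in\Lambda$.

\section{Proof: Holonomy on Fermat Surfaces}\label{proof-sect}

\subsection{Contiguous relations}
We first shift the parameters into a convenient range.

\begin{lem}\label{contig}
For $a,b,q\in\Q\setminus\Z$ we have
\begin{align*}
(a+b-q)\,S(a+1,b,q)-(a-q)\,S(a,b,q)&=1/a,\\
(q+1-a)(q+1-b)\,S(a,b,q+1)-q(q+1-a-b)\,S(a,b,q)&=1.
\end{align*}
\end{lem}

\begin{proof}
Put $r_n=\Gamma(a+n)\Gamma(b+n)/(\Gamma(a+b+n+1)\,n!)$. Then
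\[
t_n=(n+a+b)r_n,\quad t_n(a+1,b)=(n+a)r_n,\quad (n+1)t_{n+1}=(n+a)(n+b)r_n,
\]
and therefore
\[
\frac{(a+b-q)\,t_n(a+1,b)-(a-q)\,t_n}{n+q}=br_n=\frac{(n+1)t_{n+1}-nt_n}{a}.
\]
Next put $T_n=n(n+a+b-1)t_n/(n+q)$. Then $T_{n+1}=(n+a)(n+b)t_n/(n+q+1)$, and
partial fractions give
\[
\left(\frac{(q+1-a)(q+1-b)}{n+q+1}-\frac{q(q+1-a-b)}{n+q}\right)t_n=T_{n+1}-T_n.
\]
Sum both identities over $n\ge0$, noting that $nt_n$ and $T_n$ vanish at $n=0$
and tend to $1$.
\end{proof}

Under the hypotheses of Theorem \ref{main}, the four coefficients on the left are
non-zero rational numbers. Moreover $S$ is symmetric in $a$ and $b$. So the
conclusion of the theorem, like its hypotheses, is unaffected by adding integers
to $a,b,q$. From now on we assume
\begin{equation}\label{positive}
a>q,\qquad b>q,\qquad q>0.
\end{equation}

\subsection{Integral representation}
Consider the smooth affine surface
\[
U\colon u^N+v^N=1+w^N
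\]
over $\Qb$, and let $A$ be its coordinate ring. The form
\[
\frac{du\wedge dv}{w^{N-1}}=\frac{dw\wedge dv}{u^{N-1}}=\frac{du\wedge dw}{v^{N-1}}
\]
is regular on $U$, as $u,v,w$ have no common zero there. Hence so are the forms
\[
\omega_{k,l,m}:=u^{k-1}v^{l-1}w^{m-N}\,du\wedge dv,\qquad k,l,m\ge1.
\]
By \eqref{positive} we may put $\omega:=\omega_{N(a-q),\,N(b-q),\,Nq}$.

Let $\Delta=\{(u,v,w)\in U(\R)\mid 0\le u,v\le1,\ w\ge0\}$. The map
$(x,y)=(u^N,v^N)$ is a homeomorphism from $\Delta$ onto the triangle
$T=\{x\le1,\ y\le1,\ x+y\ge1\}$, and we orient $\Delta$ by $dx\wedge dy$. It is a
smooth surface with corners: near $(1,0,0)$ it is given by $0\le w\le v$ in the
local coordinates $v,w$, and similarly near $(0,1,0)$. Put
\[
\zeta=e^{2\pi i/N},\qquad \sigma(u,v,w)=(u,v,\zeta w),\qquad D=\Delta-\sigma\Delta.
\]
The triangles $\Delta$ and $\sigma\Delta$ meet exactly along their side $w=0$,
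which $\sigma$ fixes pointwise. So the support of the chain $D$ is a topological
disc, and $\partial D=\ell_1+\ell_2+\ell_3+\ell_4$, where for $0\le t\le1$
\begin{align*}
\ell_1(t)&=(1,t,t), & \ell_2(t)&=(1-t,1,1-t),\\
\ell_3(t)&=(t,1,\zeta t), & \ell_4(t)&=(1,1-t,\zeta(1-t)).
\end{align*}
Each $\ell_\nu$ is polynomial over $\Qb$, and $\ell_\nu(1)=\ell_{\nu+1}(0)$, with
indices modulo $4$.

\begin{lem}\label{integral}
We have $\displaystyle N^2\int_D\omega=(1-e^{2\pi iq})\,S(a,b,q)$.
\end{lem}

\begin{proof}
Write $t_n=B(a+n,b)\,(b)_n/n!$ and $1/(n+q)=\int_0^1t^{n+q-1}dt$. All terms being
positive, we may sum under the integral sign:
\[
S(a,b,q)=\int_0^1\!\!\int_0^1x^{a-1}(1-x)^{b-1}t^{q-1}(1-xt)^{-b}\,dt\,dx.
\]
Substitute $y=(1-x)/(1-xt)$, so that $t=(x+y-1)/(xy)$ and $dt=(1-x)\,dy/(xy^2)$
for fixed $x$. This gives
\[
S(a,b,q)=\iint_Tx^{a-q-1}y^{b-q-1}(x+y-1)^{q-1}\,dx\,dy=N^2\int_\Delta\omega.
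\]
It remains to note that $\sigma^*\omega=e^{2\pi iq}\omega$.
\end{proof}

\subsection{Holonomy}
By a \emph{projector} we mean a square matrix $P$, with entries in $A$ or in
$A\otimes_{\Qb}\C$, such that $P^2=P$ and $\tr P=1$. Its image is a line bundle
$L$ on $U(\C)$, which carries the connection $\nabla f=P\,df$. The curvature of
$\nabla$ is the regular $2$-form
\[
\kappa_P:=\tr(P\,dP\wedge dP).
\]
Indeed, $Pf=f$ and $P\,dP\,P=0$ give
$\nabla^2f=P\,dP\wedge df=(P\,dP\wedge dP)f$. In concrete terms, if $f$ is a
smooth section of $L$ without zeros on some open set and $\nabla f=\lambda f$,
then $d\lambda=\kappa_P$ there.

\begin{prop}\label{holonomy}
If $P$ is a projector over $A$, then $\int_D\kappa_P\in\Lambda$.
\end{prop}

\begin{proof}
The support of $D$ is contractible, so $L$ has a continuous section without zeros
on it. Approximating this section by a smooth vector-valued function and applying
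$P$, we get a smooth section $f$ without zeros near $D$. Write
$\nabla f=\lambda f$.

Let $r$ be the size of $P$. The image of the matrix $P\circ\ell_\nu$ is a direct
summand of rank one of $\Qb[t]^r$. As $\Qb[t]$ is a principal ideal domain, it
has a generator $f_\nu$, which vanishes nowhere. Thus
\[
(P\circ\ell_\nu)f_\nu'=p_\nu f_\nu,\qquad f\circ\ell_\nu=h_\nu f_\nu
\]
for a polynomial $p_\nu\in\Qb[t]$ and a smooth function
$h_\nu\colon[0,1]\to\C^\times$. It follows that
$\ell_\nu^*\lambda=p_\nu\,dt+dh_\nu/h_\nu$, and by Stokes' theorem
\[
\int_D\kappa_P=\sum_{\nu}\int_0^1p_\nu\,dt+\sum_{\nu}\int_0^1\frac{dh_\nu}{h_\nu}.
\]
The first sum is algebraic. The exponential of the second is
\[
\prod_\nu\frac{h_\nu(1)}{h_\nu(0)}=\prod_\nu\frac{h_\nu(1)}{h_{\nu+1}(0)}.
\]
Evaluating $f$ at a vertex, we find $h_\nu(1)f_\nu(1)=h_{\nu+1}(0)f_{\nu+1}(0)$.
Since $f_\nu(1)$ and $f_{\nu+1}(0)$ are non-zero vectors in $\Qb^r$, each factor
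of the last product is algebraic.
\end{proof}

\subsection{Curvature forms}\label{curv-sect}
Let $X\subset\P^3_\C$ be the projective closure of $U$, a smooth surface of degree
$N$, and let $C=X\setminus U$ be the smooth curve at infinity. Besides the Hodge
decomposition of $H^2(X)$, we use the following standard facts.
\begin{enumerate}
\item[(a)] (Adjunction, \cite[Ch.~1, \S1]{GH}.) The holomorphic $2$-forms on $X$
are the forms $p\,du\wedge dv/w^{N-1}$ with $p\in\C[u,v,w]$ of degree at most
$N-4$. So $H^{2,0}(X)$ is spanned by the $\omega_{k,l,m}$ with $k+l+m<N$.
\item[(b)] (Lefschetz, \cite[Ch.~1, \S2]{GH}.) The space
$H^2(X,\Q)\cap H^{1,1}(X)$ is spanned by first Chern classes of algebraic line
bundles.
\item[(c)] (Gysin, \cite[\S6.1.1]{V}.) There is an exact sequence
$H^2(X)\to H^2(U)\to H^1(C)$, compatible with automorphisms of the pair $(X,C)$.
\item[(d)] (Chern--Weil, \cite[Ch.~1, \S1]{GH}.) If a connection on a line bundle
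has curvature $\kappa$, then $\frac{i}{2\pi}\kappa$ represents the first Chern
class.
\item[(e)] (Grothendieck, \cite[Theorem 1]{G}.) The cohomology of a smooth affine
complex variety is computed by its complex of regular algebraic forms.
\end{enumerate}

\begin{prop}\label{curvature}
Under the hypotheses of Theorem \ref{main}, there are finitely many projectors
$P_j$ over $A$, numbers $c_j\in\Qb$ and a regular $1$-form $\theta$ on $U$,
defined over $\Qb$, such that
\begin{equation}\label{identity}
\omega=\sum_jc_j\kappa_{P_j}+d\theta.
\end{equation}
\end{prop}

\begin{proof}
The group $G$ of triples $(\zeta_1,\zeta_2,\zeta_3)$ of $N$th roots of unity acts
on $X$ by scaling $u,v,w$. It acts on $\omega_{k,l,m}$ through the character
$\zeta_1^k\zeta_2^l\zeta_3^m$. Let $\chi$ be the character of $\omega$.

Let $s$ be prime to $N$. If $\chi^s$ occurred in $H^{2,0}(X)$, then (a) would give
\[
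\{s(a-q)\}+\{s(b-q)\}+\{sq\}<1,
\]
contrary to \eqref{cond2}. Applying this to $-s$ and taking complex conjugates,
we see that $\chi^s$ does not occur in $H^{0,2}(X)$ either. Hence
$W=\sum_sH^2(X)^{\chi^s}$ lies in $H^{1,1}(X)$. The characters $\chi^s$ form a
Galois orbit, so $W$ is spanned by rational classes. By (b), every element of $W$
is a $\C$-linear combination of Chern classes of algebraic line bundles.

The element $(\zeta,\zeta,\zeta)$ acts trivially on $C$, while $\chi$ takes the
value $e^{2\pi i(a+b-q)}\ne1$ on it. Thus $H^1(C)^\chi=0$. By (c), the class of
$\omega$ in $H^2(U)^\chi$ is the restriction of an element of
$H^2(X)^\chi\subset W$. Now an algebraic line bundle on the affine variety $U_\C$
is a projective module of rank one, that is, the image of a projector over
$A\otimes\C$. So (d) and (e) yield an identity \eqref{identity} in which
$P_j,c_j,\theta$ are defined over $\C$.

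These data involve finitely many complex coefficients, which generate a
$\Qb$-subalgebra $R\subset\C$. The equations $P_j^2=P_j$, $\tr P_j=1$ and
\eqref{identity} hold over $R$, because
$\Omega_A^\bullet\otimes_{\Qb}R\to\Omega_A^\bullet\otimes_{\Qb}\C$ is injective.
By the Nullstellensatz there is a $\Qb$-algebra homomorphism $R\to\Qb$. Applying
it to the coefficients preserves the equations and leaves $\omega$ unchanged.
\end{proof}

\subsection{End of the proof}
Integrate \eqref{identity} over $D$. By Lemma \ref{integral} and Stokes' theorem,
\begin{equation}\label{final}
\frac{1-e^{2\pi iq}}{N^2}\,S(a,b,q)
=\sum_jc_j\int_D\kappa_{P_j}+\sum_{\nu}\int_0^1\ell_\nu^*\theta.
\end{equation}
The first sum lies in $\Lambda$ by Proposition \ref{holonomy}. The second is
algebraic, since $\ell_\nu^*\theta\in\Qb[t]\,dt$. As $q\notin\Z$, we conclude that
$S(a,b,q)\in\Lambda$. This proves Theorem \ref{main}.\qed

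\section{Open Problems}\label{problem-sect}

Once an identity \eqref{identity} is known, \eqref{final} evaluates $S(a,b,q)$,
up to the branches of the logarithms. The simplest illustration is $N=2$,
$(a,b,q)=(1,1,\frac12)$. Here $a$ and $b$ are integers, but
Lemma \ref{integral} and Proposition \ref{holonomy} need only \eqref{positive}.
We have
\[
\omega=\frac{du\wedge dv}{w}=2\kappa_P,\qquad
P=\frac12\begin{pmatrix}1+u&v+w\\ v-w&1-u\end{pmatrix}.
\]
As $f_1,\dots,f_4$ we may take the columns with entries $(1,0)$, $(2-t,t)$,
$(1,1)$, $(1,1-t)$. All $p_\nu$ vanish, and the factors at the vertices are
$2,1,1,1$. Thus the real number $\int_D\kappa_P$ is $\log2$, and \eqref{final}
gives the familiar sum
\[
S(1,1,\tfrac12)=\sum_{n\ge0}\frac1{(n+1)(n+\frac12)}=4\log2.
\]

In general our projectors come from Lefschetz's theorem and are not explicit. The
problem of explicit formulas, posed in \cite[Section 5]{AOT} and solved in
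\cite{AY,T} for many parameters, therefore leads to the following one.

\begin{prob}
Write down an identity \eqref{identity} for each of the exceptional parameters
listed in \cite[Appendix]{T}.
\end{prob}

It is also conjectured in \cite[Section 5]{AOT} that \eqref{cond} is necessary for
\eqref{value} to lie in $\Lambda$. This is a transcendence statement, on which the
present argument has no bearing.

\end{document}
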